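\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AxG}{\textsf{AxG}}
\newcommand{\AxU}{\textsf{AxU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\co}{\mathord{:}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\num}[1]{\underline{#1}}

\title{A Finite Algebra for the Graph Transformation Language UnCAL:\\
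Complete Axiomatisation without Commutative Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a finite, purely equational axiomatisation of bisimilarity
for the graph transformation language UnCAL. Hamana, Matsuda and Asada
axiomatised its graph constructors by the Conway identities, some laws for
union, and the infinite family of commutative identities. For the
constructors alone, an infinite family is unavoidable.

We show that this changes once UnCAL's structural recursion takes part in the
reasoning. Given the laws that evaluate it, all the commutative identities
follow from one equation with one graph variable of a fixed type. No operator
is added to the original language, and no conditional rule is used. The system
is complete for all closed programs, including those with nested recursion and
tests, and for open programs that do not inspect their free graph variables.
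We also show that the last restriction cannot be dropped when there are
infinitely many labels.
\end{abstract}

\tableofcontents

\section{Introduction}

UnCAL is the calculus underlying the query language UnQL of Buneman, Fernandez
and Suciu~\cite{BFS}. Its data are finite edge-labelled graphs up to
bisimulation. Its programs are built from graph constructors, conditionals and
a structural recursion operator $\rec$.

Hamana, Matsuda and Asada~\cite{HMA} gave a system \AxG{} of equations for the
constructors, and proved that two graph terms are provably equal exactly when
they are bisimilar. One item of \AxG, called (CI), stands for the
\emph{commutative identities}. These are infinitely many equations of
unbounded size, indexed by finite automata. We strengthen their completeness
theorem in two directions: the list of axioms becomes finite, and completeness
extends from graph terms to programs.

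\subsection{Why a finite algebra? --- cycles, automata and structural recursion}

A loop with one $\la$-edge is bisimilar to a loop with $p$ such edges:
\begin{equation}\label{eq:power}
 \mu x.\,\la\co x \;=\; \mu x.\,\underbrace{\la\co\cdots\co\la}_{p}\co x .
\end{equation}
An equation between constructors can multiply the length of a cycle only by a
factor bounded by its own size. Hence no finite list of them proves
(\ref{eq:power}) for every prime $p$. This obstruction was found by
Sewell~\cite{Sewell}.

The argument does not apply to $\rec$, which builds a graph whose size depends
on its input. In particular, a path of $n$ edges can serve as a numeral, and
recursion on it iterates a graph $n$ times. We may therefore hope to merge a
family of axioms indexed by $n$ into one equation, with a graph variable in
place of $n$.

Two difficulties arise. First, the variable ranges over \emph{all} graphs. It
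may branch, loop or stop at a dead end, and the obvious merged equation is
false. We repair it by a nested recursion that discards dead branches.
Secondly, the resulting equation mentions two fixed labels, whereas the
commutative identities concern arbitrary morphisms with parameters. We bridge
this gap by applying another structural recursion to both sides.

\subsection{The aims of this paper}

Let the label set $L$ have at least two elements. We define a system \AxU{}
(Fig.~\ref{fig:ax}) and prove the following.
\begin{enumerate}
\item \AxU{} derives all the commutative identities
 (Theorem~\ref{th:iter}).
\item \AxU{} is sound, and it is complete for programs that do not inspect
 their free variables, in particular for all closed programs
 (Theorem~\ref{th:main}). This is the main theorem. It holds both with and
 without the emptiness test.
\item No finite list of schemes over the constructors is complete, even with
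 metavariables of arbitrary arity (Theorem~\ref{th:lower}). If $L$ is infinite,
 no effective system is complete for all open programs
 (Proposition~\ref{th:open}).
\end{enumerate}
We use ``finite'' as is usual for categorical axiomatisations: there are
finitely many equations, written with metavariables for programs, labels and
arities. The only side condition says that two label constants are distinct.
For finite $L$ it abbreviates a finite table. For any $L$, completeness for
graph terms needs only the entry $\lb\ne\la$.

\subsection{Related work}

Milner~\cite{Milner} axiomatised bisimilarity of regular processes with a
conditional rule for unique fixed points. Bloom, \'Esik and Taubner~\cite{BET}
gave an equational axiomatisation relative to iteration theories~\cite{BE},
and the theorem of~\cite{HMA} builds on this work. Hamana~\cite{Hamana} later
added equations for fold on cyclic datatypes, still on top of the axioms of
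iteration theories. R\'o\.zowski et al.~\cite{RPSZ} recently axiomatised the
behavioural distance of the same processes by a quantitative inference system.

The closest result on reducing the commutative identities is due to
\'Esik~\cite{EsikGroup,EsikAut}, following Conway~\cite{Conway} and
Krob~\cite{Krob}. He determined which families of automata give complete sets
of identities. All these families are infinite. We use his theorem, applied to
the automata given by a cycle and a transposition, a choice that goes back to
Conway. Our contribution is to obtain that entire family from one sound
equation. Non-existence of finite axiomatisations without further operators
was proved by Sewell~\cite{Sewell} and by Bloom and \'Esik~\cite{BEfin}.
Theorem~\ref{th:lower} adapts Sewell's argument on loop lengths to our notion
of scheme.

Enlarging a signature to gain a finite axiomatisation is an established idea.
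Pratt~\cite{Pratt} did so for regular languages, using residuals. Finite
diagrammatic calculi exist for language equivalence~\cite{PZ} and for
simulation~\cite{APSZ}. These equivalences are coarser than bisimilarity.
Bergstra and Tucker~\cite{BT} specify any computable algebra finitely, using
hidden functions made for the purpose. Here the operators are fixed in advance
by the language. We know of no earlier finite equational axiomatisation of
bisimilarity in UnCAL.

We use $\rec$ as defined in~\cite{BFS}, where recursions may be nested. It is
more general than the recursion schemes studied in~\cite{HMA}. Evaluation laws
for structural recursion appear in~\cite{BFS,LOPSTR,HMA}; ours are variants of
these, and we claim no novelty for them.

\subsection{Organisation}

Section~\ref{sec:theory} presents programs, their graphs and the axioms.
Section~\ref{sec:cat} shows that programs modulo \AxU{} form an iteration
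category. Section~\ref{sec:comp} proves the main theorem, and
Section~\ref{sec:limits} the two negative results.
Section~\ref{sec:disc} lists open questions. The appendix checks the
evaluation laws.

\section{UnCAL Programs and their Equational Theory}\label{sec:theory}

\subsection{Typed syntax}

Fix a set $L$ of labels and distinct $\la,\lb\in L$. We number markers instead
of naming them. A program of type $m\to n$ denotes a graph with $n$ roots and
$m$ output markers. There are label variables $l$, and graph variables $X,g,t$
of every type. The letters $p,q$ stand for labels or label variables.
\emph{Programs} are generated from graph variables as follows.
\[
\begin{array}{ll}
\multicolumn{2}{l}{\id_n:n\to n,\qquad \pi^1_{m,n}:m+n\to m,\qquad
 \pi^2_{m,n}:m+n\to n,\qquad 0_{m,n}:m\to n}\\[.4em]
s\circ u:m\to r & \text{for } s:n\to r,\ u:m\to n\\
\pa{s,u}:m\to n+r & \text{for } s:m\to n,\ u:m\to r\\
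s\cup u:m\to n & \text{for } s,u:m\to n\\
p\co s:m\to 1 & \text{for } s:m\to1\\
s^\dagger:m\to n & \text{for } s:m+n\to n\\[.4em]
\rec(\lambda(l,t).e)(d):mk\to nk & \text{for } d:m\to n,\ t:m\to1,\ e:k\to k\\
\ite{p=q}{s}{u}:m\to n & \text{for } s,u:m\to n\\
\ite{\emp(d)}{s}{u}:m\to n & \text{for } s,u:m\to n,\ d:0\to1
\end{array}
\]
The dagger is UnCAL's $\mathsf{cycle}$. We call $e$ the \emph{body} and $d$
the \emph{argument} of the recursion.

\begin{definition}
A \emph{constructor term} is a program without $\rec$, conditionals or label
variables. A \emph{graph term} is a closed constructor term. A program is
\emph{positive} if it contains no emptiness test. It is \emph{admissible} if it
has no free label variable, and none of its free graph variables occurs in the
argument of a $\rec$ or of an emptiness test.
\end{definition}

Admissibility puts no restriction on bound variables, so every closed program
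is admissible. Graph terms are those of~\cite{HMA} up to notation, with $0$
and $\cup$ taken componentwise when there are several roots.

\subsection{The graph model}\label{sec:graphs}

A \emph{graph} of type $m\to n$ is a finite directed graph with edges labelled
in $L\cup\{\epsilon\}$, a list of $n$ roots, and a set of markers from
$\{1,\dots,m\}$ at each vertex. By a \emph{labelled edge} we mean one with a
label in $L$. A \emph{transition} $v\Rightarrow^\ell w$ is a path of
$\epsilon$-edges, possibly empty, followed by an $\ell$-edge. A vertex
\emph{shows} $j$ if a path of $\epsilon$-edges leads from it to a vertex marked
$j$. A bisimulation relates vertices that show the same markers and match each
other's transitions. We write $G\sim G'$ if some bisimulation relates
corresponding roots. The graph $G$ with the single root $w$ is written $G|w$.

The terms $\id$, $\pi^1$ and $\pi^2$ denote isolated roots, each with the
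appropriate marker, and $0$ denotes isolated unmarked roots. Pairing is
disjoint union. In $s\circ u$, each marker $j$ of $s$ is replaced by an
$\epsilon$-edge to the $j$-th root of $u$. In $s^\dagger$, each marker $m+j$ is
replaced by an $\epsilon$-edge to the $j$-th root of $s$. The graph $s\cup u$
has new roots with $\epsilon$-edges to the corresponding roots of $s$ and $u$.
The graph $\ell\co s$ has a new root with an $\ell$-edge to the root of $s$.
The test $\emp(d)$ holds if the root of $d$ has no transition.

The graph $\rec(\lambda(l,t).e[l,t])(G)$ is given by the bulk semantics
of~\cite{BFS}.
\begin{itemize}
\item Each vertex $v$ of $G$ gives vertices $v^1,\dots,v^k$. If $v$ is the
 $j$-th root, then $v^i$ is root number $(j-1)k+i$. Markers are numbered
 likewise.
\item Each $\epsilon$-edge from $v$ to $w$ gives $\epsilon$-edges from $v^i$ to
 $w^i$.
\item Each $\ell$-edge from $v$ to $w$ gives a copy of $e[\ell,G|w]$. There is
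 an $\epsilon$-edge from $v^i$ to its $i$-th root, and each marker $i$ in it is
 replaced by an $\epsilon$-edge to $w^i$.
\end{itemize}
All these operations respect bisimilarity~\cite{BFS}. An equation is
\emph{valid} if its sides denote bisimilar graphs under every assignment of
labels and graphs to its free variables.

\paragraph{Abbreviations.}
Put $s\times u=\pa{s\circ\pi^1,u\circ\pi^2}$. As usual in a cartesian category,
we use names $x,y,z,\dots$ for markers or tuples of markers, and write
composition as application. Thus $\mu x.\,s(z,x)$ means $s^\dagger(z)$. The
\emph{solution} of a system $x_i=s_i(z,x_1,\dots,x_n)$ is
$\pa{s_1,\dots,s_n}^\dagger$. This is only notation: such names never occur
inside a $\rec$ or a conditional. Every graph is bisimilar to the graph of a
graph term, obtained from the system with one unknown for each vertex.

We define the following programs, where $g:1\to1$.
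\begin{align*}
F(z,x,y) &= z\cup\la\co x\cup\lb\co y, &
D(z,y) &= F(z,y,y),\\
H(z,x) &= \mu y.\,F(z,x,y), &
U(z) &= \mu x.\,F(z,x,x),
\end{align*}
\vspace{-2em}
\begin{align*}
\live_k(g) &= \rec(\lambda(l,t).\,\id_k)(g) &&:k\to k,\\
\Lad(g) &= \pi^2\circ\rec\bigl(\lambda(l,t).\,\live_2(t)\circ\pa{\pi^1,H}\bigr)(g)
 &&:2\to1,\\
\Sym(g)(z) &= \mu x.\,D\bigl(z,\,F(z,\,\Lad(g)(z,x),\,x)\bigr) &&:1\to1.
\end{align*}

\subsection{Equational axiomatisation}

\begin{figure}[t]
\small
\hrule\medskip
\textbf{Cartesian structure}
\begin{gather*}
\id\circ s=s=s\circ\id\qquad (s\circ u)\circ v=s\circ(u\circ v)\qquad
s=0_{m,0}\quad(s:m\to0)\\
\pi^1\circ\pa{s,u}=s\qquad \pi^2\circ\pa{s,u}=u\qquad
\pa{\pi^1\circ s,\pi^2\circ s}=s\\
\pa{\pa{s,u},v}=\pa{s,\pa{u,v}}\qquad \pa{s,0_{m,0}}=s=\pa{0_{m,0},s}
\end{gather*}
\textbf{Conway identities}
\[
\begin{array}{lrcl}
\text{(nat)}&(s\circ(u\times\id))^\dagger&=&s^\dagger\circ u\\
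\text{(dinat)}&(s\circ\pa{\pi^1,u})^\dagger&=&
 s\circ\pa{\id,(u\circ\pa{\pi^1,s})^\dagger}\\
\text{(diag)}&s^{\dagger\dagger}&=&(s\circ(\id\times\pa{\id,\id}))^\dagger
\end{array}
\]
\textbf{Branches and labels}
\begin{gather*}
(s\cup u)\cup v=s\cup(u\cup v)\qquad s\cup u=u\cup s\qquad s\cup0=s\\
(s\cup u)\circ v=(s\circ v)\cup(u\circ v)\qquad 0\circ v=0\qquad
(p\co s)\circ v=p\co(s\circ v)\\
\pa{s,u}\cup\pa{s',u'}=\pa{s\cup s',u\cup u'}\qquad \pa{0,0}=0\qquad
\text{(c2)}\ \ (\pi^1_{1,1}\cup\pi^2_{1,1})^\dagger=\id_1
\end{gather*}
\textbf{Structural recursion}, where $R=\rec(\lambda(l,t).e[l,t])$ and
$R^v=\rec(\lambda(l,t).e[l,t\circ v])$
\begin{gather*}
R(\id_n)=\id_{nk}\qquad R(\pi^i_{m,n})=\pi^i_{mk,nk}\quad(i=1,2)\qquad
R(0_{m,n})=0_{mk,nk}\\
R(\pa{s,u})=\pa{R(s),R(u)}\qquad R(s\cup u)=R(s)\cup R(u)\qquad
R(p\co s)=e[p,s]\circ R(s)\\
R(s\circ u)=R^u(s)\circ R(u)\qquad
R(s^\dagger)=\bigl(R^{\pa{\id,s^\dagger}}(s)\bigr)^\dagger
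\end{gather*}
\textbf{Conditionals}, where $\ell,\ell'$ are distinct labels
\[
\begin{array}{ll}
(\ite{p=p}{s}{u})=s\qquad & (\ite{\ell=\ell'}{s}{u})=u\\
(\ite{\emp(0)}{s}{u})=s\qquad & (\ite{\emp(p\co v\cup v')}{s}{u})=u
\end{array}
\]
\textbf{Symmetric group law}, where $g:1\to1$
\[
\text{(sym)}\qquad \live_1(g)\circ\Sym(g)\;=\;\live_1(g)\circ U
\]
\hrule
\caption{The axioms \AxU}\label{fig:ax}
\end{figure}

The system \AxU{} consists of the equations of Fig.~\ref{fig:ax}. Theorems are
derived from their well-typed instances by reflexivity, symmetry, transitivity
and congruence. Substitution avoids the capture of variables. The
\emph{positive part} of \AxU{} uses positive programs only, and omits the two
axioms for $\emp$.

\paragraph{Meaning of the axioms.}
The first three groups play the role of \AxG{} without (CI). The next two
evaluate programs. The new axiom is (sym).

Call a vertex of $g:1\to1$ \emph{live} if some path leads from it to a marked
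vertex, and call $g$ live if its root is. The program $\live_k$ erases all
labels. Hence $\live_k(g)\sim\id_k$ if $g$ is live, and $\live_k(g)\sim0$
otherwise. The ``ladder'' $\Lad(g)$ deletes the labelled edges with a dead
target. It turns each other labelled edge into a state with marker $z$, a
$\lb$-loop and an $\la$-edge onwards. Then $\Sym(g)$ closes the ladder into a
cycle through two further states, which $\lb$ exchanges. The axiom says that,
for live $g$, the result collapses to the one-state graph $U$.

\begin{remark}
The inner call $\live_2(t)$ is needed. Without it, the live graph
$g=\id_1\cup\la\co0$ would give $\Sym(g)$ a reachable vertex with no
transition, whereas $U$ has none.
\end{remark}

\paragraph{Derived theory.}
We use these standard consequences of the Conway
identities~\cite{BE,EsikAut}.
\begin{description}
\item[(fix)] $s^\dagger(z)=s(z,s^\dagger(z))$.
\item[(Beki\'c)] The unknowns of a system may be permuted. The solution of
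 $x=s(z,x,y)$, $y=u(z,x,y)$ has components
 $x_0=\mu x.\,s(z,x,\mu y.\,u(z,x,y))$ and $\mu y.\,u(z,x_0,y)$.
\item[(subsystem)] In particular, if $s$ does not depend on $y$, then
 $x_0=\mu x.\,s(z,x)$.
\end{description}

\begin{theorem}[Soundness]\label{th:sound}
Every theorem of \AxU{} is valid.
\end{theorem}
\begin{proof}
The inference rules preserve validity. The axioms other than (sym) are treated
in Appendix~\ref{sec:app}. If $g$ is not live, both sides of (sym) are
bisimilar to $0$. So let $g$ be live, with root $r$. We show $\Sym(g)\sim U$.

The body in $\Lad$ is bisimilar to $\pa{\pi^1,H}$ at an edge with a live
target, and to $0$ at any other labelled edge. Thus $\Sym(g)$ is bisimilar to
the following graph with root $x$. Its vertices are $x,y$, the vertices
$v^1,v^2$ for each $v$ in $g$, and a vertex $h_w$ for each live $w$.
\begin{itemize}
\item The labelled edges are
\[
x\xrightarrow{\la}y,\quad x\xrightarrow{\lb}y,\quad
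y\xrightarrow{\la}r^2,\quad y\xrightarrow{\lb}x,\quad
h_w\xrightarrow{\la}w^2,\quad h_w\xrightarrow{\lb}h_w .
\]
\item The marked vertices are $x$, $y$, and $v^1$ for each marked $v$.
\item There are $\epsilon$-edges $h_w\to w^1$, and $v^2\to x$ for each marked
 $v$.
\item An $\epsilon$-edge $v\to w$ of $g$ gives $\epsilon$-edges $v^1\to w^1$
 and $v^2\to w^2$.
\item A labelled edge $v\to w$ of $g$ with $w$ live gives $\epsilon$-edges
 $v^1\to w^1$ and $v^2\to h_w$.
\end{itemize}
Let $S=\{x,y\}\cup\{h_w,w^2\mid w\text{ live}\}$. Every labelled edge has label
$\la$ or $\lb$ and ends in $S$.

Let $w$ be live, and choose a path in $g$ from $w$ to a marked vertex. All its
vertices are live. Hence $w^1$ shows the marker, and so does $h_w$. Moreover,
$w^2$ has an $\epsilon$-path to some $h_{w'}$ if the chosen path contains a
labelled edge, and to $x$ otherwise. So every vertex of $S$ shows the marker
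and has both an $\la$-transition and a $\lb$-transition. Relating all of $S$ to
the single state of $U$ gives a bisimulation.
\end{proof}

\section{Categorical Semantics}\label{sec:cat}

We now recover the commutative identities from (sym).

\subsection{Iteration categories and $L$-monoids}

A \emph{Conway category} is a cartesian category with a dagger satisfying
(nat), (dinat) and (diag). A \emph{finite automaton} is a finite nonempty set
$Q$ with maps $\delta_1,\dots,\delta_r:Q\to Q$. Its \emph{monoid} is the monoid
generated by these maps. The identity $\Gamma(Q)$ says that, for all objects
$P,A$ and all $f:P\times A^r\to A$, every component of the solution of
\[
 x_q=f(z,x_{\delta_1q},\dots,x_{\delta_rq})\qquad(q\in Q)
\]
equals $\mu x.\,f(z,x,\dots,x)$. An \emph{iteration category} is a Conway
category satisfying every $\Gamma(Q)$, or equivalently the commutative
identities~\cite{EsikAut}.

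\begin{theorem}[\'Esik~\cite{EsikAut}]\label{th:esik}
Let $\mathcal Q$ be a class of finite automata such that every finite simple
group is a quotient of a group contained in the monoid of some member of
$\mathcal Q$. Then every Conway category satisfying $\Gamma(Q)$ for all
$Q\in\mathcal Q$ is an iteration category.
\end{theorem}

An \emph{$L$-monoid}~\cite{HMA} in an iteration category is a commutative
monoid object $B$, whose multiplication has dagger $\id_B$, together with a
morphism $\den\ell:B\to B$ for each $\ell\in L$. It interprets a graph term
$s:m\to n$ as $\den s:B^m\to B^n$. The cartesian operations and the dagger are
those of the category, $0$ and $\cup$ are the monoid operations taken
componentwise, and $\den{\ell\co s}=\den\ell\circ\den s$.

\begin{theorem}[Hamana, Matsuda and Asada~\cite{HMA}]\label{th:hma}
For any label set $L'$, bisimilar graph terms over $L'$ have the same
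interpretation in every $L'$-monoid in every iteration category.
\end{theorem}

This combines their completeness for bisimulation, applied to each root, with
the soundness of their categorical interpretation.

\subsection{The classifying category}

Let $\TT$ have the natural numbers as objects. Its morphisms $m\to n$ are the
programs of that type, possibly open, modulo \AxU. By the first two groups of
axioms, $\TT$ is a Conway category whose product is addition. All equations in
this subsection are equations of $\TT$.

Define numerals of type $1\to1$ by $\num0=\id_1$ and $\num{n+1}=\la\co\num n$.
Write $H_z(x)$ for $H(z,x)$, and $H_z^n$ for its $n$-fold iterate in $x$.

\begin{lemma}\label{th:num}
$\live_k(\num n)=\id_k$ and $\Lad(\num n)(z,x)=H^n_z(x)$.
\end{lemma}
\begin{proof}
We have $\live_k(\id_1)=\id_k$ and
$\live_k(\la\co\num n)=\id_k\circ\live_k(\num n)$, which gives the first claim.
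Let $R$ be the recursion in $\Lad$. Then $R(\num0)=\id_2$ and
\[
R(\num{n+1})=\live_2(\num n)\circ\pa{\pi^1,H}\circ R(\num n)
 =\pa{\pi^1,H}\circ R(\num n).
\]
By induction, $R(\num n)(z,x)=\pa{z,H_z^n(x)}$.
\end{proof}

For $n\ge3$, let $Q_n$ be the automaton on $\{1,\dots,n\}$ given by the cycle
$\alpha=(1\,2\,\cdots\,n)$ and the transposition $\beta=(1\,2)$. Its monoid is
the symmetric group $S_n$. We first derive $\Gamma(Q_n)$ for the particular
morphism $F$.

\begin{lemma}\label{th:generic}
Every component of the solution of $x_q=F(z,x_{\alpha q},x_{\beta q})$,
$1\le q\le n$, equals $U(z)$.
\end{lemma}
\begin{proof}
With $x_{n+1}$ standing for $x_1$, the system reads
\[
x_1=D(z,x_2),\qquad x_2=F(z,x_3,x_1),\qquad
x_q=F(z,x_{q+1},x_q)\quad(3\le q\le n).
\]
Eliminate $x_n,\dots,x_2$ in this order by (Beki\'c). This gives
\begin{equation}\label{eq:back}
x_q=H_z^{\,n+1-q}(x_1)\quad(3\le q\le n),\qquad
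x_2=F(z,H_z^{\,n-2}(x_1),x_1).
\end{equation}
So the first component is $\mu x.\,D(z,F(z,H_z^{\,n-2}(x),x))$. By
Lemma~\ref{th:num}, this is $\Sym(\num{n-2})(z)$. Since
$\live_1(\num{n-2})=\id_1$, axiom (sym) shows that it equals $U(z)$.

By (diag), $U(z)=\mu x.\,H_z(x)$. Hence (fix) gives $H_z(U(z))=U(z)$, and it
also gives $F(z,U(z),U(z))=U(z)$. By (\ref{eq:back}), the other components
equal $U(z)$ too.
\end{proof}

\begin{lemma}[Transport]\label{th:transport}
$\TT$ satisfies $\Gamma(Q_n)$ for all $n\ge3$.
\end{lemma}
\begin{proof}
Let $f:P+A+A\to A$ be any morphism, and put $k=P+A+A$. Define
$E_\la,E_\lb:k\to k$ by
\[
E_\la(w)=\pa{0,f(w),0},\qquad E_\lb(w)=\pa{0,0,f(w)},
\]
where the three blocks have sizes $P,A,A$. With $l,t$ fresh, put
\[
\Psi(d)=\rec(\lambda(l,t).\,\ite{l=\la}{E_\la}{E_\lb})(d).
\]
The body does not mention $t$. So the recursion axioms say that $\Psi$
preserves identities, composition, projections, pairing, $0$, $\cup$ and
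dagger. Moreover, $\Psi(\ell\co d)=E_\ell\circ\Psi(d)$ for
$\ell\in\{\la,\lb\}$. Therefore
$\Psi(F)(c,w,w')=c\cup E_\la(w)\cup E_\lb(w')$. As union is componentwise,
\[
\Psi(F)(\pa{z,0,0},w,w')=\pa{z,f(w),f(w')}.
\]
By congruence, we may apply $\Psi$ to both sides of the equations of
Lemma~\ref{th:generic}. Then we substitute $\pa{z,0,0}$ for the parameter,
using (nat). It follows that every component $W_q$ of the solution of
\[
w_q=\pa{z,f(w_{\alpha q}),f(w_{\beta q})}\qquad(1\le q\le n)
\]
equals $W=\mu w.\,\pa{z,f(w),f(w)}$.

Now apply (dinat) to $s(z,\vec w)=\pa{f(w_q)}_q$ and
$u(z,\vec x)=\pa{\pa{z,x_{\alpha q},x_{\beta q}}}_q$. It shows that the solution
of $x_q=f(z,x_{\alpha q},x_{\beta q})$ has components $f(W_q)=f(W)$. The same
use of (dinat) with one state gives $\mu x.\,f(z,x,x)=f(W)$.
\end{proof}

\begin{theorem}\label{th:iter}
$\TT$ is an iteration category. So is the category of positive programs modulo
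the positive part of \AxU.
\end{theorem}
\begin{proof}
Every finite group embeds in some $S_n$ with $n\ge3$. Apply
Theorem~\ref{th:esik} and Lemma~\ref{th:transport}. None of the three lemmas
used an emptiness test.
\end{proof}

\section{Completeness for Bisimulation}\label{sec:comp}

We first prove completeness for constructor terms, by representing their
variables with fresh labels. We then reduce admissible programs to constructor
terms.

\subsection{Constructor terms}

Since $L$ may be finite, the use of fresh labels needs a justification.

\begin{lemma}\label{th:fresh}
An equation $s=u$ between constructor terms that is valid over $L$ is valid
over every $L'\supseteq L$.
\end{lemma}
\begin{proof}
Let $\sigma$ assign graphs over $L'$ to the variables, and let $G,G'$ be the
resulting graphs of $s,u$. Let $N$ be their total number of labelled edges.
Choose distinct numbers $n_c>N$ for the labels $c\in L'\setminus L$ that occur,
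and let $K_c$ be an unmarked path of $n_c$ edges labelled $\la$.

In each $\sigma(X)$, replace every edge $v\xrightarrow{c}w$ with $c\notin L$ by
\[
v\xrightarrow{\la}o,\qquad o\xrightarrow{\lb}w,\qquad o\xrightarrow{\la}K_c,
\]
using a new vertex $o$ and a new copy of $K_c$. Call $o$ a \emph{$c$-vertex},
and call the vertices and edges of $G,G'$ \emph{old}. The new assignment is
over $L$, so it gives $s,u$ bisimilar graphs $\hat G,\hat G'$. These arise from
$G,G'$ by the same replacement.

No $c'$-vertex is bisimilar to $K_c$, because it has a $\lb$-edge. Suppose that
an old vertex is bisimilar to $K_c$. It cannot reach a $\lb$-edge, so it
reaches no new vertex. It then starts a path with $n_c>N$ old labelled edges.
This path repeats a labelled edge, which yields arbitrarily long sequences of
transitions, a contradiction.

Transitions from old vertices lead only to old vertices and $c'$-vertices.
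A $c$-vertex has a transition to $K_c$, so it is bisimilar to no old vertex.
Nor is it bisimilar to a $c'$-vertex with $c'\ne c$, as $n_c\ne n_{c'}$.

Let $v,v'$ be old vertices that are bisimilar in $\hat G,\hat G'$. They show
the same markers. A transition of $G$ from $v$ with a label in $L$ is matched
in $\hat G'$ by a transition to an old vertex, that is, by a transition of
$G'$. A transition $v\Rightarrow^c w$ of $G$ with $c\notin L$ gives a transition
to a $c$-vertex, which must be matched by a transition to a $c$-vertex. Their
unique $\lb$-successors $w,w'$ are bisimilar, and $v'\Rightarrow^c w'$ in $G'$.
By symmetry, bisimilarity of old vertices is a bisimulation between $G$ and
$G'$.
\end{proof}

\begin{proposition}\label{th:constr}
Every valid equation between constructor terms is derivable in the positive
part of \AxU.
\end{proposition}
\begin{proof}
Let $s=u$ be valid, of type $m\to n$. For each variable $X:m_X\to n_X$ in it,
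let $X_i:m_X\to1$ be its $i$-th component. Let $M$ bound all the $m_X$. Extend
$L$ to $L'$ by fresh labels $c_{X,i}$ and $c_1,\dots,c_M$. Define a
substitution of graph terms by
\[
\sigma(X)(\vec y)=\bigl\langle\,
 c_{X,i}\co(c_1\co y_1\cup\dots\cup c_{m_X}\co y_{m_X})\,
 \bigr\rangle_{1\le i\le n_X},
\]
where an empty union is $0$. By Lemma~\ref{th:fresh}, $s\sigma\sim u\sigma$.

We work in the iteration category of positive programs
(Theorem~\ref{th:iter}). Take the object $B=1+M$, with coordinates
$w_0,\dots,w_M$. It is a commutative monoid under $0$ and $\cup$. The dagger of
its multiplication is $\id_B$, by (subsystem) and (c2) in each coordinate. Let
$\iota_j:1\to B$ put its argument in coordinate $j$, and $0$ elsewhere. We make
$B$ an $L'$-monoid by
\[
\den\ell(w)=\iota_0(\ell\co w_0)\ \ (\ell\in L),\qquad
\den{c_j}(w)=\iota_j(w_0),\qquad
\den{c_{X,i}}(w)=\iota_0(X_i(w_1,\dots,w_{m_X})).
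\]
By Theorem~\ref{th:hma}, $\den{s\sigma}=\den{u\sigma}$.

Let $\rho_r:B^r\to r$ select coordinate $0$ of each factor. We claim that every
subterm $d:r\to r'$ of $s$ or $u$ satisfies
\begin{equation}\label{eq:rho}
\rho_{r'}\circ\den{d\sigma}=d\circ\rho_r .
\end{equation}
We use induction on $d$. The cartesian operations are immediate. So are $0$ and
$\cup$, being componentwise, and labels, by the definition of $\den\ell$. For a
variable $X$, coordinate $j$ of $\den{\bigcup_i c_i\co y_i}$ is $\rho_1(y_j)$,
for $1\le j\le m_X$. Applying $\den{c_{X,i}}$ and then $\rho_1$ gives
$X_i(\rho_1y_1,\dots,\rho_1y_{m_X})$, as required. For $d^\dagger$, the
induction hypothesis reads
$\rho(\den{d\sigma}(\vec z,\vec w))=d(\rho\vec z,\rho\vec w)$. So in the system
$\vec w=\den{d\sigma}(\vec z,\vec w)$, the unknowns $\rho\vec w$ depend on no
other unknowns. By (subsystem) and (nat), their solution is
$d^\dagger(\rho\vec z)$. This proves (\ref{eq:rho}).

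Hence $s\circ\rho_m=u\circ\rho_m$. Composing with the section
$\iota_0\times\dots\times\iota_0$ of $\rho_m$ gives $s=u$.
\end{proof}

\subsection{Eliminating recursion and conditionals}

\begin{lemma}\label{th:elim}
Every admissible program is provably equal to a constructor term whose
variables are among its free variables. For a positive program, the positive
part of \AxU{} suffices.
\end{lemma}
\begin{proof}
We prove this for $e\theta$ by induction on $e$, for all substitutions $\theta$
of labels and graph terms that make $e\theta$ admissible. Variables and
constructors are immediate. A label test compares two constants after the
substitution, so an axiom selects a branch, to which the induction hypothesis
applies.

In a test $\emp(d)$, the program $d\theta$ is closed by admissibility. By
induction it equals a graph term $d_0:0\to1$. If the root of $d_0$ has no
transition, then $d_0\sim0$. Otherwise it has an $\ell$-transition to some
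vertex. Then $d_0\sim\ell\co d_1\cup d_0$, where the graph term $d_1$ denotes
the graph rooted at that vertex. In both cases the equation is derivable by
Proposition~\ref{th:constr}, and again an axiom selects a branch.

It remains to treat $e=\rec(\lambda(l,t).e')(d)$. Call a program
\emph{reducible} if it is provably equal to a constructor term whose variables
are free in $e\theta$. Call a body $E[l,t]$ \emph{good} if $E[\ell,v]$ is
reducible for all labels $\ell$ and all graph terms $v$ of the type of $t$. By
the induction hypothesis, $e'\theta$ is good, and the closed program $d\theta$
equals a graph term.

It now suffices to show that $\rec(\lambda(l,t).E)(d_0)$ is reducible for every
graph term $d_0$ and every good $E$. We use an inner induction on $d_0$, for
all $E$ at once. For each outermost constructor of $d_0$, there is an axiom
whose right-hand side applies the recursion only to immediate subterms of
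$d_0$. For $d_0=\ell\co v$, it also contains $E[\ell,v]$, which is reducible.
For composition and dagger, it uses a body $E[l,t\circ v]$ with $v$ a graph
term, and this body is again good.
\end{proof}

\subsection{Completeness of the axioms}

\begin{theorem}[Finite completeness]\label{th:main}
Let $L$ have at least two labels, and let $s,u$ be admissible programs of the
same type. Then
\begin{center}
$s=u$ is derivable from \AxU\qquad iff\qquad $s=u$ is valid.
\end{center}
In particular, two closed programs are provably equal iff their graphs are
bisimilar. If $s$ and $u$ are positive, the positive part of \AxU{} suffices.
\end{theorem}
\begin{proof}
$[\Rightarrow]$ is Theorem~\ref{th:sound}.

$[\Leftarrow]$: By Lemma~\ref{th:elim}, we can derive $s=s'$ and $u=u'$ for
constructor terms $s',u'$. By soundness, $s'=u'$ is valid. By
Proposition~\ref{th:constr}, it is derivable.
\end{proof}

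\section{Limits of the Completeness Theorem}\label{sec:limits}

\subsection{The constructors alone}

Our schemes have metavariables for arities. We check that this freedom does not
by itself account for the finiteness of \AxU.

\begin{theorem}\label{th:lower}
Let $\mathcal E$ be a set of valid equations between constructor terms, each
side having at most $N$ occurrences of labels and variables. For a prime $p>N$,
equation (\ref{eq:power}) has no derivation from $\mathcal E$ that uses only
constructor terms. In particular, no finite list of sound schemes over the
constructors is complete for graph terms.
\end{theorem}
\begin{proof}
The \emph{weight} of a walk is its number of labelled edges. Say that a graph
has property $(*)$ if some closed walk, reachable from a root, has weight not
divisible by $p$. The left side of (\ref{eq:power}) has $(*)$, and the right
side does not. A derivation would give a chain of steps from $C[s\sigma]$ to
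$C[u\sigma]$, where $s=u$ or $u=s$ is in $\mathcal E$, $\sigma$ substitutes
graph terms, and $C$ is a context with one hole. We show that such a step
preserves $(*)$.

An \emph{$(i,j)$-passage} of a graph is a walk from its $i$-th root to a vertex
marked $j$. For $X:m\to n$, let $\sigma_0(X)$ have $n$ unmarked roots. Root $i$
has an edge with fresh label $(X,i,j)$ to a vertex marked $j$, for each
$j\le m$, and an edge $(X,i,0)$ to an unmarked sink. By Lemma~\ref{th:fresh},
$s\sigma_0\sim u\sigma_0$. Each label occurs on at most $N$ edges of
$u\sigma_0$.

We \emph{project} walks of $s\sigma$ to $s\sigma_0$ by replacing each
$(i,j)$-passage through a copy of $\sigma(X)$ with the edge $(X,i,j)$.
Conversely, we \emph{expand} a walk of $u\sigma_0$ reading these labels by
putting the same passages back. Bisimilar vertices read the same words, ending
at the same markers. Hence each $(i,j)$-passage of $s\sigma$ yields an
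$(i,j)$-passage of $u\sigma$ of the same weight. So the vertices of $C$ and the
roots of the hole that are reachable in $C[s\sigma]$ remain reachable in
$C[u\sigma]$.

Let $W$ witness $(*)$ in $C[s\sigma]$. If $W$ uses an edge contributed by $C$,
we replace each of its passages through the hole, and we are done. Otherwise,
$W$ lies in $s\sigma$ and is reached within it from a reachable root $i$ of the
hole. There are two cases.
\begin{itemize}
\item $W$ uses only edges of one copy of $\sigma(X)$. Let $i'$ be the root at
 which a walk from $i$ to $W$ last enters that copy. The part of the walk up to
 $i'$ projects to a walk that can be continued by $(X,i',0)$. Matching it in
 $u\sigma_0$ and expanding shows that root $i'$ of some copy of $\sigma(X)$ is
 reachable from $i$ in $u\sigma$. So is a copy of $W$.
\item Otherwise, $W$ projects to a closed walk with a nonempty word $v$. A walk
 from $i$ to its starting point projects to a word $w$. So $u\sigma_0$ has a
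 walk from $i$ reading $wv^{N+1}$. Two of the $N+1$ blocks $v$ begin with the
 same edge, which gives a closed walk reading $v^r$ with $1\le r\le N$. Its
 expansion is reachable, and has $r$ times the weight of $W$. This is not
 divisible by $p$.
\end{itemize}
For the last assertion, regard the term metavariables of the schemes as graph
variables, and instantiate arities and labels in all possible ways. This gives
a set $\mathcal E$ as above.
\end{proof}

\subsection{Inspected variables}

The next observation rests on the fact, known from~\cite{BFS}, that UnCAL
expresses first-order queries.

\begin{proposition}\label{th:open}
If $L$ is infinite, the valid equations between programs with one free graph
variable are not recursively enumerable.
\end{proposition}
\begin{proof}
A graph $g:0\to1$ determines a finite structure. Its elements are the labels of
the transitions from the root, and $E(\ell,\ell')$ holds if the word
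$\ell\ell'$ can be read from the root. As $L$ is infinite, every finite
structure with one binary relation arises in this way, up to isomorphism.

For $d,e:0\to1$, write $\bigcup_{(l,t)\in d}e$ for
$\rec(\lambda(l,t).\,e\circ0_{1,0})(d)$. It is the union of $e$ over the
transitions from the root of $d$. With $T=\la\co0_{0,1}$, translate first-order
formulas by
\begin{align*}
[p=q]&=\ite{p=q}{T}{0}, & [\varphi\vee\psi]&=[\varphi]\cup[\psi],\\
[\neg\varphi]&=\ite{\emp([\varphi])}{T}{0}, &
[\exists l.\varphi]&=\textstyle\bigcup_{(l,t)\in g}[\varphi],
\end{align*}
\[
[E(p,q)]=\textstyle\bigcup_{(l,t)\in g}\bigcup_{(l',t')\in t}
 \ite{l=p}{[l'=q]}{0},
\]
with fresh bound variables in the last line. By induction, $[\varphi]$ is
nonempty iff $\varphi$ holds in the structure of $g$. For a sentence $\varphi$,
the equation $[\exists l.\varphi]=0$ is therefore valid iff $\varphi$ has no
finite nonempty model. By Trakhtenbrot's theorem~\cite{Trakh}, these sentences
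are not recursively enumerable.
\end{proof}

\section{Discussion: Variations and Open Questions}\label{sec:disc}

\begin{itemize}
\item \textit{Is nesting necessary? --- recursion that ignores the subgraph.}
In Lemma~\ref{th:transport} the body does not mention $t$. Only (sym) makes
essential use of $t$, through the call $\live_2(t)$. We do not know whether a
finite axiomatisation exists when no body may mention $t$. This fragment lies
between Theorem~\ref{th:lower} and the positive case of Theorem~\ref{th:main}.

\item \textit{What if there are finitely many labels? --- program equivalence.}
Proposition~\ref{th:open} uses labels as elements of arbitrarily large
structures. For finite $L$, we leave open whether validity of all open
equations is decidable or finitely axiomatisable.

\item \textit{Other forms of branching.}
The derivation of the commutative identities uses union only to place values in
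separate coordinates. The soundness of (sym), however, relies on the fact that
repeated transitions are indistinguishable. Ordered or weighted graphs would
need a different law.
\end{itemize}

\appendix
\section{The Remaining Axioms in the Graph Model}\label{sec:app}

The first three groups of Fig.~\ref{fig:ax} hold because graphs modulo
bisimilarity form an iteration category in which the object $1$ is an
$L$-monoid~\cite[Appendix]{HMA}. The axioms for conditionals restate their
semantics.

For $\id$, $\pi^i$, $0$, pairing and union, the bulk construction of
Section~\ref{sec:graphs} gives the same graph on both sides of the recursion
axiom, up to bisimilar copies of the body. For $\ell\co s$, the new edge
contributes a copy of $e[\ell,s]$ whose markers lead to the roots of $R(s)$. So
the two sides differ only by initial $\epsilon$-edges.

The labelled edges of $s\circ u$ are those of $s$ and those of $u$. For a
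vertex $w$ of $s$ and a vertex $w'$ of $u$, we have
\[
(s\circ u)|w\;\sim\;(s|w)\circ u,\qquad (s\circ u)|w'\;\sim\;u|w'.
\]
Thus $R(s\circ u)$ and $R^u(s)\circ R(u)$ insert bisimilar copies of the body at
each edge, and connect them by the same $\epsilon$-edges.

Finally, the labelled edges of $s^\dagger$ are those of $s$, and
\[
s^\dagger|w\;\sim\;(s|w)\circ\pa{\id,s^\dagger}.
\]
Indeed, the right side consists of two copies of the vertices of $s$, and
relating each copy to the original vertex is a bisimulation. Hence the same
comparison applies to $R(s^\dagger)$ and
$\bigl(R^{\pa{\id,s^\dagger}}(s)\bigr)^\dagger$.

\end{document}
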